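# Intrinsic linking and knotting in arbitrary 3-manifolds via a tower argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flapan, Howards, Lawrence and Mellor proved that intrinsic linking of a graph does not depend on the ambient 3-manifold. Assuming the Poincaré Conjecture, they proved the same for intrinsic knotting. We prove both statements, under the same hypotheses, in about a page. In a separate final section we show that the knotting statement can also be proved without the Poincaré Conjecture.

## 1. Introduction

We work in the PL category and follow the definitions of [4]. Graphs are finite and may have loops and multiple edges. Three-manifolds may be noncompact or nonorientable and may have boundary.

An embedding of a graph in a 3-manifold $M$ is *unknotted* if every circuit bounds a disk in $M$. It is *unlinked* if, in addition, every two disjoint circuits bound disjoint disks. The disks may meet the rest of the graph. A graph is *intrinsically knotted* (respectively *linked*) in $M$ if it has no unknotted (respectively unlinked) embedding in $M$.

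**Theorem 1** (Flapan–Howards–Lawrence–Mellor [4]). *Let $G$ be a graph and $M$ a 3-manifold.*

*(a) $G$ is intrinsically linked in $M$ if and only if it is intrinsically linked in $S^3$, if and only if it has a minor in the Petersen family.*

*(b) Assume the Poincaré Conjecture. Then $G$ is intrinsically knotted in $M$ if and only if it is intrinsically knotted in $S^3$.*

### The known proof

To my knowledge, the proof in [4] is the only published one; see also the survey [5, Theorem 8.1]. It lifts the graph to the universal cover of $M$ and then divides into two arguments.

For (a), it extends the parity arguments of Conway–Gordon [3] and Sachs [14] to simply connected manifolds, with one case for $K_6$ and two for $K_{3,3,1}$. It then treats $\Delta$–$Y$ moves and minors in arbitrary manifolds, and applies the Robertson–Seymour–Thomas theorem.

For (b), it shows that every compact subset of a simply connected 3-manifold embeds in $S^3$. This uses compressing disks from the Loop Theorem, an innermost-circle argument, and an induction on the sum of the squared genera of the boundary components. The inductive step has three cases, and the base case uses the Poincaré Conjecture, which Perelman has proved. As [4] remarks, this second argument also applies to linking.

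### What is new

Sections 2 and 3 give a complete proof of Theorem 1 from two short lemmas.

- Lemma 3 moves the graph and all its disks into a *closed* simply connected manifold by one extremal choice. Part (b) is then immediate. The Loop Theorem, the compressions, the genus induction and the re-embeddings are not needed.
- Lemma 5 copies all mod 2 linking numbers of an arbitrary graph into a ball. Part (a) then reduces to the known theorem in $S^3$, without the Poincaré Conjecture. No argument about particular graphs, $\Delta$–$Y$ moves or minors has to be redone in $M$.

Section 4 is not needed for Theorem 1. It proves the following further result, which to my knowledge is also new.

**Theorem 2.** *The conclusion of Theorem 1(b) can be proved without the Poincaré Conjecture.*

That argument is longer than Section 2. Its advantage is that it replaces Perelman's theorem by the Goussarov–Habiro theorem on knots in $S^3$, which has a cut-and-paste proof.

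### Preliminary reductions

A graph in $S^3$, together with finitely many disks, lies in a ball, and a ball embeds in $M$. So an unknotted or unlinked embedding in $S^3$ gives one in $M$, and only the converse needs proof.

For the converse we may assume that $G$ is connected, since its components can be placed in disjoint balls of $S^3$. Pushing inward along a collar, we may also assume that $M$ has no boundary.

## 2. The tower, and the proof of Theorem 1(b)

The next lemma is a form of Papakyriakopoulos's tower construction [10]; compare Howie's maximal tower lifts [8]. The point for us is that lifting a map never creates new intersections.

**Lemma 3.** *Let $X$ be a compact simply connected polyhedron and $f\colon X\to M$ a PL map. There are a closed simply connected 3-manifold $\Sigma$ and a PL map $g\colon X\to\Sigma$ such that*
$$g(x)=g(y)\ \Longrightarrow\ f(x)=f(y). \tag{1}$$

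*Proof.* Fix triangulations for which $f\colon X\to f(X)$ is simplicial. Call a simplicial surjection $g\colon X\to Y$ *admissible* if it satisfies (1) and $Y$ embeds in some 3-manifold without boundary. The map $f$ is admissible, and $Y$ never has more vertices than $X$. Choose an admissible $g$ for which $Y$ has as many vertices as possible.

Let $N$ be a regular neighborhood of $Y$ in such a manifold, and let $p\colon\widetilde N\to N$ be its universal cover. Since $N$ deformation retracts to $Y$, the complex $\widetilde Y=p^{-1}(Y)\subset\operatorname{int}\widetilde N$ is connected. Since $X$ is simply connected, $g$ lifts to a simplicial map $\tilde g\colon X\to\widetilde Y$. The surjection $\tilde g\colon X\to\tilde g(X)$ is again admissible.

By maximality, the simplicial surjection $p\colon\tilde g(X)\to Y$ is injective on vertices, so it is an isomorphism. Thus the connected covering $\widetilde Y\to Y$ has a section, and therefore has one sheet. Hence $N$ is simply connected.

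With $\mathbb Z/2$ coefficients, both ends of the exact sequence
$$H^1(N)\cong H_2(N,\partial N)\longrightarrow H_1(\partial N)\longrightarrow H_1(N)$$
vanish. So $\partial N$ consists of spheres. Capping them with balls gives $\Sigma$. ∎

**Corollary 4.** *If a connected graph $G$ has an unknotted (respectively unlinked) embedding in $M$, then it has one in some closed simply connected 3-manifold $\Sigma$.*

*Proof.* Choose a spanning disk in $M$ for each circuit. In the unlinked case, also choose two disjoint spanning disks for each pair of disjoint circuits. Form $X$ by attaching to $G$ a separate abstract copy of every chosen disk. Every circuit is filled, so $X$ is simply connected.

The natural map $f\colon X\to M$ is injective on $G$, on each disk, and on the union of each chosen pair of disks. By (1), so is the map $g\colon X\to\Sigma$ of Lemma 3. ∎

**Proof of Theorem 1(b).** Apply Corollary 4. By the Poincaré Conjecture, $\Sigma\cong S^3$. ∎

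Given the Poincaré Conjecture, the same line proves the first equivalence in (a). Since [4] proves (a) without that assumption, we now do so too.

## 3. The proof of Theorem 1(a)

**Lemma 5.** *Let $G$ be embedded in a closed simply connected 3-manifold $\Sigma$. Then $G$ has an embedding in a ball in which every two disjoint circuits have the same mod 2 linking number as before.*

*Proof.* Take any embedding $G_0$ of $G$ in a ball $B\subset\Sigma$. It is homotopic to the given embedding. By general position, it can be turned into the given embedding by isotopies and finitely many crossing changes. Say the $i$th change is between edges $e_i$ and $e_i'$.

A crossing change between $e$ and $e'$ alters the mod 2 linking number of two disjoint circuits exactly when one contains $e$ and the other contains $e'$. This does not depend on where the change is made.

So start again from $G_0$. For each $i$, bring $e_i$ next to $e_i'$ along an arc *inside $B$*, and make one crossing change there. The result lies in $B$ and has the required linking numbers, which are the same whether computed in $B$ or in $\Sigma$. ∎

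Like [4], we use the classification in $S^3$, which is itself part of the statement of Theorem 1(a).

**Theorem RST** (Robertson–Seymour–Thomas [12, (1.2)], [13]). *For a graph $G$ the following are equivalent:*

1. *$G$ has an unlinked embedding in $S^3$;*
2. *$G$ has an embedding in $S^3$ in which every two disjoint circuits have even linking number;*
3. *$G$ has no minor in the Petersen family.*

In [12] the first condition is stated for flat embeddings. These are unlinked by [12, (2.1)], and unlinked embeddings satisfy the second condition. The implication 2 ⇒ 3 is Sachs's elementary result [14]. The deep implication, 3 ⇒ 1, is the one used in [4].

**Proof of Theorem 1(a).** Suppose $G$ has an unlinked embedding in $M$. By Corollary 4 it has one in a closed simply connected manifold, and all linking numbers of that embedding vanish. By Lemma 5, $G$ satisfies condition 2, so it has an unlinked embedding in $S^3$. The statement about minors is the equivalence of conditions 1 and 3. ∎

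This completes the proof of Theorem 1.

## 4. Removing the Poincaré Conjecture

We re-embed in $S^3$ a handlebody containing the graph, in such a way that no Vassiliev invariant of low degree distinguishes any circuit from the unknot. We then unknot the circuits one at a time.

Several ingredients have precedents. Taniyama and Yasuhara [15] use local moves to prescribe the knots in a spatial graph. Lemma 7 is the standard construction of clasp disks. Lemma 8 is a variant of Conant's theorem on gropes [1], [2]. Nested null-homotopic handlebodies appear in Poénaru [11]. Lin [9] extended Vassiliev invariants to manifolds with $\pi_1=\pi_2=0$. We do not rely on any of these results.

### 4.1. Vassiliev invariants suffice

Let $v$ be an invariant of oriented knots in $S^3$ with values in an abelian group. It has *degree at most $d$* if, for any $s>d$ crossings of a diagram, the alternating sum of $v$ over the $2^s$ ways of changing them is zero. This implies the following.

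**(F)** Given $s>d$ disjoint balls, and in each an alteration of a knot by a homotopy supported in that ball, the alternating sum of $v$ over the $2^s$ resulting knots is zero.

To see this, write each alteration as a sequence of crossing changes and telescope. We write $K\sim_d K'$ if all invariants of degree at most $d$ agree on $K$ and $K'$.

**Theorem GH** (Goussarov [6], Habiro [7]). *If $K\sim_d K'$, then $K$ and $K'$ are related by isotopies and finitely many simple $C_{d+1}$-moves.*

We need only the following standard description of such a move [7, §3]. It takes place in a thin regular neighborhood of a tree that meets the knot exactly in the tree's $d+2$ endpoints. It replaces the $d+2$ short arcs of the knot in that ball by new arcs with the same ends. If any one arc is deleted, the old and new tangles are isotopic relative to the boundary.

**Lemma 6.** *Suppose $G$ has $d$ edges and is embedded in $S^3$ so that every circuit is $\sim_d$ to the unknot. Then $G$ has an unknotted embedding in $S^3$.*

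*Proof.* By Theorem GH, it suffices to perform a given move on one circuit $C$ without changing the knot type of any other circuit.

Slide the vertices along $C$ until each edge of $C$ contains an endpoint of the tree and no vertex is such an endpoint. By general position the rest of $G$ misses the tree. Now perform the move. Any other circuit omits an edge of $C$, and hence one of the $d+2$ arcs. Its knot type is therefore unchanged. ∎

### 4.2. Clasp disks

A *bouquet* is a graph made of disjoint circles, each joined to a common root by an edge called its *stem*. A *clasp* in a family of immersed disks is a transverse double arc, each of whose two preimages joins a boundary point of a disk to an interior point.

**Lemma 7.** *In a closed simply connected 3-manifold, the circles of a bouquet $P$ bound immersed disks whose only intersections and self-intersections are disjoint clasps. The disks meet the stems only where the stems join the circles.*

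*Proof.* This holds for a standard planar bouquet in a ball. The stems form a tree, so after an isotopy this bouquet agrees with $P$ in a small ball around the stems. The complement of that ball is simply connected. Hence $P$ is obtained from the planar bouquet by isotopies and crossing changes involving only the circles.

Make each crossing change by growing a thin finger from the edge of a disk and hooking it around a circle. This creates a clasp at the tip. Wherever the finger passes through a disk $D$ on the way, it cuts a short slit in the interior of $D$.

For each slit, push $\partial D$ inward along a path in $D$ that avoids the other double arcs and ends just after crossing the middle of the slit. This is an isotopy of the bouquet, and it turns the slit into two clasps. ∎

Call a regular neighborhood of $P$ together with these disks a *clasp neighborhood* of $P$. If we remove a small ball around each clasp, the disks become disjoint embedded disks joined by a tree. So a clasp neighborhood is a ball with one 1-handle $D^2\times I$ for each clasp. The bouquet meets each 1-handle in two *hooked arcs*: one has both ends on the top, the other has both ends on the bottom, and they clasp once.

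### 4.3. A criterion for $\sim_d$

An *$r$-marked handlebody* $U$ is a ball with disjoint solid tori attached along disks, together with longitudes $x_1,\dots,x_r\subset\partial U$ of $r$ of these solid tori. Let $U[x_i]$ be the abstract manifold obtained by attaching a 2-handle along $x_i$.

Two oriented knots in a 3-manifold $W$ are *$r$-close* if they lie in the interior of an $r$-marked handlebody $U\subset W$ and are isotopic in $U[x_i]$ for every $i$.

**Lemma 8.** *If $K,K'\subset S^3$ are $(2d+1)$-close, then $K\sim_d K'$.*

*Proof.* Regard $U$ as a thin neighborhood of a bouquet whose circles are the cores of the solid tori. Take disks $D_i$ as in Lemma 7. Consider the following modifications of the embedding of $U$:

- for each clasp, unhook it, carrying along the two tubes of $U$ and the two sheets of the disks;
- for each mark $x_i$, put full twists in a short segment of its solid torus, so that $x_i$ becomes, up to isotopy, the longitude along which $D_i$ leaves $U$.

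These take place in disjoint balls, and each involves at most two of the solid tori.

For a set $S$ of modifications, perform all those *not* in $S$, and let $K_S,K'_S$ be the resulting knots. Given $v$ of degree at most $d$, put $\varphi(S)=v(K_S)-v(K'_S)$.

If $|S|\le d$, then one of the $2d+1$ marked solid tori is involved in no member of $S$. All its clasps have been unhooked and its twisting has been corrected, so its mark $x_i$ bounds a disk outside the re-embedded $U$. The embedding therefore extends to $U[x_i]$, and $\varphi(S)=0$.

If $|S|>d$, then (F) expresses $\varphi(S)$ as a signed sum of the values $\varphi(S')$ with $S'\subsetneq S$. By induction $\varphi$ vanishes identically. Taking $S$ to be the set of all modifications gives $v(K)=v(K')$. ∎

### 4.4. Proof of Theorem 2

By Corollary 4, we may suppose that $G$ has an unknotted embedding in a closed simply connected manifold $\Sigma$. Let $d$ be the number of edges of $G$, and put $r=2d+1$.

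**The embedding in $S^3$.** Take a Heegaard splitting $\Sigma=V\cup H_1$. Construct handlebodies
$$H_1\subset H_2\subset\dots\subset H_r$$
as follows. Regard $H_k$ as a thin neighborhood of a bouquet, with the stems in its 0-handle and one circle running through each 1-handle. Let $H_{k+1}$ be a clasp neighborhood of this bouquet. Then $H_k$ meets each 1-handle of $H_{k+1}$ in two hooked tubes, each a segment of a 1-handle of $H_k$.

By general position with respect to a spine of $H_r$, isotope $G$ and its disks so that $G$ misses $H_r$ and each disk meets $H_r$ in meridian disks of 1-handles. In particular, $G\subset V$.

Embed the handlebody $V$ in $S^3$ in any way. By Lemma 6, it suffices to show that every circuit of $G$ is then $\sim_d$ to the unknot.

**Reduction to one meridian disk.** Let $D\subset\Sigma$ be the disk spanning a circuit. Choose subdisks
$$D_0\subset D_1\subset\dots\subset D_s=D,$$
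each in the interior of the next, so that $\partial D_j$ misses $H_r$ and $D_j$ contains exactly $j$ components of $D\cap H_r$. Since $D_0\subset V$, its boundary is unknotted in $S^3$. By Lemma 8, it remains to show that $K=\partial D_{j-1}$ and $K'=\partial D_j$ are $r$-close in $V$.

For $t=1,\dots,r$ we construct a $t$-marked handlebody $U_t\subset\Sigma$ showing that $K$ and $K'$ are $t$-close. We also require that $U_t$ meet $H_{r+1-t}$ in a single annulus lying in both boundaries, whose core is the last mark $x_t$ and is a meridian of a 1-handle. For $t=r$ this gives $U_r\subset V$, as required.

**The case $t=1$.** The part of $D$ between $K$ and $K'$ and outside $H_r$ is a pair of pants. Its third boundary curve is a meridian $x_1$. Extend this surface slightly past $K$ and $K'$, and thicken it to obtain $U_1$. In $U_1[x_1]$ the two knots cobound an annulus, so they are isotopic.

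**From $t$ to $t+1$.** Put $k=r+1-t\ge2$. After an isotopy of $U_t$ near $\partial H_k$, the annulus $U_t\cap H_k$ is the whole side $\partial D^2\times I$ of a 1-handle $Z$ of $H_k$. Let $E$ be the closure of $Z\setminus H_{k-1}$, and let $y,z\subset\partial E$ be meridians of the two hooked tubes. We use two facts.

1. The hooked arcs form a trivial tangle, since they unhook when their ends are allowed to move on $\partial Z$. So $E$ is a genus two handlebody with marks $y,z$.
2. In $E[y]$ one tube has been filled in, and the other can be pulled back toward its end of $Z$. So $x_t$ bounds a disk in $E[y]$. The same holds in $E[z]$.

Put $U_{t+1}=U_t\cup E$. The solid torus of $U_t$ marked by $x_t$ is glued to $E$ along a longitudinal annulus, so it merely adds a collar to $E$. By fact 1, $U_{t+1}$ is a handlebody with the $t+1$ marks $x_1,\dots,x_{t-1},y,z$.

For $i<t$, the manifold $U_{t+1}[x_i]$ contains $U_t[x_i]$. By fact 2, both $U_{t+1}[y]$ and $U_{t+1}[z]$ contain $U_t[x_t]$. Hence $K$ and $K'$ are isotopic in each of these manifolds.

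Finally, push $U_{t+1}$ slightly off the tube encircled by $y$. It then meets $H_{k-1}$ only in an annulus with core $z$. This completes the induction and the proof. ∎
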